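# Lorentzian surfaces with a Killing field: direct proofs of classification and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs of the two principal theorems of Mehidi's paper [M1]. The first classifies maximal simply connected Lorentzian surfaces with a complete Killing field by their spaces of orbits. The second states that a null complete surface with a complete Killing field and bounded curvature is complete. Our proof of the second takes one page and does not use the Killing field. It shows in particular that every compact null complete Lorentzian surface is complete, which is the two-dimensional case of a conjecture of Romero and Sánchez.

## 1. Introduction

### 1.1. On the description of maximal surfaces

Where it does not vanish, a Killing field $K$ on a Lorentzian surface is locally the field $\partial_y$ of a metric $2\,dx\,dy+f(x)\,dy^2$. The global problem is to understand how such charts fit together. Klösch and Strobl [KS] gave gluing rules for them, and Bavard and Mounoud [BM] developed a structure theory which includes the zeros of $K$. Building on [BM], Mehidi classified the simply connected surfaces that are *maximal*, that is, not proper open subsets of connected Lorentzian surfaces.

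**Theorem 1.1** ([M1, Theorem 1.2]). *Isometry classes of maximal simply connected Lorentzian surfaces $(X,K)$, with $K$ a non-trivial complete Killing field whose norm vanishes somewhere, correspond bijectively to equivalence classes of admissible quadruplets $(\mathcal E,\mathcal A,\mathbf x,F)$.*

Here $\mathcal E$ is the space of non-trivial orbits and $F=\langle K,K\rangle$. The definitions are recalled in §3.1. As in [M1, §3.1], we set aside the elementary case where $F$ has no zero. Such a surface is a single chart with inextendible $f$, by Lemmas 2.1 and 2.2.

We keep the gluing construction of [KS, BM, M1], but we assume no result from these papers. The classification of bands, the local reflections and the theory of bundles over non-Hausdorff manifolds are not needed. The topology reduces to the fact that a closed line separates the plane, and the gluing constants solve a triangular linear system.

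### 1.2. On the completeness of surfaces with bounded curvature

Romero and Sánchez [RS] conjectured that a compact null complete Lorentzian manifold is complete. The implication holds for locally symmetric manifolds [L]. Carrière and Rozoy [CR] obtained it generically for tori with a null foliation by circles. Mehidi proved it for surfaces with bounded curvature and a complete Killing field [M1, Theorem 1.3]. Her proof sorts the geodesics by the way they cross the charts above, and relies on [BM] and on the study of geodesics in [M2]. We obtain the following stronger statement, for which we know no earlier proof.

**Theorem 1.2.** *A Lorentzian surface with bounded curvature is complete if and only if it is null complete.*

**Corollary 1.3.** *A compact null complete Lorentzian surface is complete.*

The idea is to build the chart from the geodesic under study instead of from a Killing field. In this chart a null geodesic accompanies the given one, and provides its endpoint. Gaussian coordinates along incomplete geodesics are a classical tool in extension problems; see Rácz [R]. Galloway [G] also reaches the endpoint of a non-null geodesic through broken null geodesics, by comparison with a complete model space.

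Section 2 describes the charts and Section 3 proves Theorem 1.1. Section 4 proves Theorem 1.2 and can be read on its own. All surfaces are smooth, connected, Hausdorff, second countable and without boundary.

## 2. Charts adapted to a Killing field

Let $X$ be simply connected, and let $K$ be a non-trivial complete Killing field with flow $\varphi_t$ and zero set $Z$. The sphere has no Lorentzian metric, so $X$ is a plane. We use two classical facts (see [HR]):

- A closed embedded line separates the plane into its two sides.
- The leaves of a foliation of the plane are closed embedded lines, and a transverse curve meets each leaf at most once.

Label the null foliations $\mathcal L_+,\mathcal L_-$, and let $J=\pm\mathrm{id}$ on $T\mathcal L_\pm$. The flow preserves the area form $\langle\cdot,J\cdot\rangle$, so $\langle K,J\cdot\rangle=d\mathbf x$ for an invariant function $\mathbf x$. Let $U_\pm$ be the open set where $K$ is transverse to $\mathcal L_\pm$. Then $U_+\cup U_-=X\smallsetminus Z$ and $U_+\cap U_-=\{F\ne0\}$. The components of $U_\pm$ are called *ribbons*.

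**Lemma 2.1.** *Each component of $U_\pm$ has coordinates $(x,y_\pm)\in I\times\mathbf R$ in which $x=\mathbf x$, $K=\partial_{y_\pm}$, and the metric is*
$$\pm2\,dx\,dy_\pm+f(x)\,dy_\pm^2. \tag{1}$$
*The lines $y_\pm=\mathrm{const}$ are whole leaves of $\mathcal L_\pm$.*

*Proof.* The product $\langle K,c'\rangle$ is constant along a geodesic $c$. So a leaf $\ell$ of $\mathcal L_\pm$ which meets $U_\pm$ lies in it, and $\mathbf x$ is an affine parameter on $\ell$. The map $(x,y)\mapsto\varphi_y(\ell(x))$ is a local diffeomorphism and pulls the metric back to (1). It is injective because an orbit meets $\ell$ at most once. The images of two such maps are equal or disjoint, so they are the components. ∎

The curvature of (1) is $\kappa=f''/2$ (see Lemma 4.1). Comparing the two forms of (1), we see that the changes of chart are
$$y_-=y_++G(x),\qquad G'=2/f, \tag{2}$$
and that every such formula defines an isometry.

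**Saddles.** At $z\in Z$, the endomorphism $\nabla K$ is skew and non-zero. In null normal coordinates whose $v$-axis is a leaf of $\mathcal L_+$, we therefore have
$$K=\lambda(v\partial_v-u\partial_u),\qquad\lambda\ne0.$$
The four half-axes lie in four distinct orbits, the *separatrices* of $z$. The identity $dF=-2\langle\nabla_KK,\cdot\rangle$ gives $dF=2\lambda\,d\mathbf x$ along them. Every non-trivial orbit is a component of a level set of $\mathbf x$ in $X\smallsetminus Z$. It is therefore a closed embedded line in $X$, unless it is a separatrix.

**Lemma 2.2** (compare [BM, Proposition 3.1]). *$X$ is maximal if and only if the function $f$ of each ribbon has no smooth extension to a larger interval.*

*Proof.* Suppose that $f$ extends across an end $b$ of $I$, and glue the enlarged ribbon to $X$. If the result were not Hausdorff, some sequence $(x_n,y_n)\to(b,y)$ would converge in $X$. Applying $\varphi_{-y_n}$, so would $(x_n,0)$. This is impossible, since the leaf $I\times\{0\}$ is closed and $b\notin I$. Hence $X$ is not maximal.

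Conversely, suppose that no $f$ extends and that $X$ is a proper open subset of $X'$. Let $c$ be a null geodesic of $X$ which runs into $X'\smallsetminus X$. If $c$ were transverse to $K$, integrating $f''=2\kappa$ along its continuation would extend $f$. So $K=a\,c'$ along $c$, and $a$ is affine because $K$ is a Jacobi field. It is not constant, since $K$ is complete and has isolated zeros. Thus $\nabla_KK=a'K$ with $a'\neq0$, and $c$ ends in an orbit where $F$ has a simple zero. There are only countably many such orbits.

Take a null coordinate rectangle $Q$ around a boundary point of $X$. With countably many exceptions, a coordinate line of $Q$ which meets $X$ lies in $X$. So one line in each direction lies in $X$, and then all but countably many lines do. The closed set $Q\smallsetminus X$ is therefore countable, and has an isolated point $q$. A small circle around $q$ bounds a compact disc in the plane $X$. Together with the small disc around $q$, this disc forms a Lorentzian sphere, a contradiction. ∎

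## 3. Classification of maximal surfaces

### 3.1. Admissible quadruplets

The following notions are those of [M1]. Let $\mathcal E$ be a connected smooth $1$-manifold with a countable base, possibly non-Hausdorff, and let $\mathbf x:\mathcal E\to\mathbf R$ be a local diffeomorphism.

- A *geodesic* is a connected open set on which $\mathbf x$ is injective.
- Two distinct points without disjoint neighbourhoods are called *partners*. The set of points having a partner is $B$.
- $\Sigma$ is the set of components of $\mathcal E\smallsetminus\overline B$, and $\Sigma_1$ consists of those with non-Hausdorff closure.
- A *cycle of order $n\geq2$* consists of distinct points $p_i$ and distinct $\sigma_i\in\Sigma$, for $i\in\mathbf Z/n$, such that $p_i,p_{i+1}$ are partners in $\partial\sigma_i$.
- $\delta$ is the length pseudometric of $|d\mathbf x|$, and $\mathcal G(\mathcal E)$ is the associated metric space.

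**Definition 3.1.** A quadruplet $(\mathcal E,\mathcal A,\mathbf x,F)$ is *admissible* if the following conditions hold.

1. Each point of $B$ has one partner, or two which are not partners of each other.
2. Every cycle has order four.
3. The boundary of each $\sigma\in\Sigma_1$ consists of one or two pairs of partners.
4. $\mathcal G(\mathcal E)$ is a real tree.
5. $\mathcal A$ consists of two families $\mathcal F_+,\mathcal F_-$, each of pairwise disjoint maximal geodesics, called *distinguished*. Together they cover $\mathcal E$, and each non-empty intersection $\gamma_+\cap\gamma_-$ belongs to $\Sigma_1$.
6. $F$ is smooth, is non-zero exactly on $\bigcup\Sigma_1$, and has simple zeros on cycles. On each distinguished geodesic, $F\circ\mathbf x^{-1}$ is inextendible.

Conditions 1–4 are the "topology $\mathfrak T$" of [M1], and $\mathcal A$ is its "linking structure". Quadruplets are taken up to diffeomorphism, translation of $\mathbf x$, and the relabelling $(\mathcal F_+,\mathcal F_-,\mathbf x)\mapsto(\mathcal F_-,\mathcal F_+,-\mathbf x)$. Isometries are required to preserve $K$. Allowing the sign of $\mathbf x$ to change on its own amounts to identifying $K$ with $-K$.

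We call the non-empty intersections $\gamma_+\cap\gamma_-$ *overlaps*.

**Lemma 3.2.** *Let $\mathcal E$ be covered by two families of pairwise disjoint maximal geodesics, whose overlaps are connected and different from $\mathcal E$. Then the overlaps are the elements of $\Sigma_1$, the set $B$ consists of their boundary points, and conditions 1 and 3 hold. In particular $B$ is countable and nowhere dense.*

*Proof.* Let $\sigma=\gamma_+\cap\gamma_-$. Its closure lies in $\gamma_+\cup\gamma_-$, since no other distinguished geodesic meets it. If only one of $\gamma_\pm$ continued past an end of $\sigma$, it would prolong the other, contrary to maximality. So each end of $\sigma$ carries either no boundary point or a pair of partners. At least one end carries a pair, because $\mathcal E$ is connected. Conversely, two partners lie on distinguished geodesics which meet, so they arise in this way.

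It follows that overlaps belong to $\Sigma_1$. Any other element of $\Sigma$ lies with its closure in one distinguished geodesic, so it is not in $\Sigma_1$. A point of $B$ lies on only one distinguished geodesic and has at most one partner on each side. Since overlaps are connected, two such partners lie on disjoint geodesics of the other family. ∎

### 3.2. Correspondence between surfaces and quadruplets

We first construct the local model of a saddle. These are Kruskal coordinates, used for this purpose in [KS] and [BM].

**Lemma 3.3.** *Consider a cycle of an admissible quadruplet, and the four ribbons (1) defined by $F$ on the distinguished geodesics through it. Near the cycle, these ribbons can be glued by maps of the form (2) so that the metric extends smoothly to a saddle.*

*Proof.* Put the cycle at $\mathbf x=0$. Number the geodesics cyclically, with $\gamma_0\in\mathcal F_+$ and $\mathbf x>0$ on $\gamma_0\cap\gamma_1$. Consecutive functions $f_i$ agree on one side of $0$, so all four have the same Taylor series. Put $2\lambda=f_i'(0)\neq0$ and
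$$w_i(x)=x\exp\int_0^x\Big(\frac{2\lambda}{f_i(s)}-\frac1s\Big)ds,\qquad \Omega_i(w_i(x))=-\frac{f_i(x)}{\lambda^2w_i(x)}.$$
Near $0$, each $w_i$ is a diffeomorphism and each $\Omega_i$ is smooth and non-zero.

On $S=\{|uv|<\eta\}$, with $\eta$ small, take the metric $\Omega_i(uv)\,du\,dv$, where $i=0,1,2,3$ on the half-planes $u>0$, $v>0$, $u<0$, $v<0$ respectively. These formulas agree on the quadrants. The metric is smooth at the origin because the $\Omega_i$ have the same Taylor series. Since $dw_i/w_i=2\lambda\,dx/f_i$, the coordinates
$$x=w_i^{-1}(uv),\qquad y_+=-\lambda^{-1}\log|u|,\qquad y_-=\lambda^{-1}\log|v|$$
put it in the form (1) on each half-plane. ∎

**Proof of Theorem 1.1.**

**Step 1: the quadruplet of a maximal surface is admissible.** Let $\mathcal E$ be the orbit space of $X\smallsetminus Z$. The ribbons give two families of geodesics. By Lemma 2.2, $F$ is inextendible on them, so they are maximal. The union of the overlaps is $\{F\ne0\}$.

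Suppose that $\gamma_+\cap\gamma_-$ is disconnected. Then some orbit $p\in\gamma_+$ with $F(p)=0$ lies between two of its components. The leaf of $\mathcal L_-$ containing $p$ misses $U_-$. It is crossed exactly once by each leaf of $\mathcal L_+$ in the ribbon of $\gamma_+$. So it separates two points of the connected ribbon of $\gamma_-$, which is absurd. Lemma 3.2 now gives conditions 1, 3 and 5.

A cycle yields a loop in $X$ which crosses the orbit $p_0$ exactly once. This orbit does not separate $X$, so it is a separatrix. The four separatrices of its saddle form a cycle, which by condition 1 is the given one. Thus cycles correspond to saddles, and conditions 2 and 6 follow.

For condition 4 we use the usual argument for the tree dual to a measured foliation. Each $e\notin B$ is a line separating $X$. Let $W(p,q)$ be the set of these lines which separate $p$ from $q$, and let $\mu$ be the measure $|d\mathbf x|$ on $\mathcal E$. We claim that
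$$\delta(p,q)=\mu(W(p,q)). \tag{3}$$

Every path from $p$ to $q$ meets all of $W(p,q)$, which gives one inequality. For the other, take a shortest chain of distinguished geodesics $\gamma_0\ni p,\dots,\gamma_n\ni q$ in which consecutive terms meet. Follow it, changing geodesic at points $m_i\in\gamma_i\cap\gamma_{i+1}$. The path retraces itself only when it turns back at some $m_i$. Moving $m_i$ towards the end of its overlap makes the retraced part arbitrarily short. All other points of the path outside $B\cup\{p,q\}$ are crossed once, so they belong to $W(p,q)$. This proves (3).

Now take four points $p,q,r,s$. Disjoint lines realize at most one of their three partitions into pairs. By (3), the two largest of the sums
$$\delta(p,q)+\delta(r,s),\qquad\delta(p,r)+\delta(q,s),\qquad\delta(p,s)+\delta(q,r)$$
are therefore equal. A connected metric space with this four-point property is a real tree [C, Chapter 2].

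**Step 2: every admissible quadruplet occurs.** Take one ribbon (1) for each distinguished geodesic. Over each overlap $\sigma$, fix a primitive $G_\sigma$ of $2/f$ and glue by $y_-=y_++G_\sigma+c_\sigma$.

The four ribbons of a cycle can be matched with the model $S$, after translations of their $y$-coordinates, exactly when $c_{\sigma_0}-c_{\sigma_1}+c_{\sigma_2}-c_{\sigma_3}$ has a prescribed value. These linear forms, one for each cycle, are independent. Indeed, among finitely many cycles, choose one where $\mathbf x$ is largest; an overlap just above it occurs in none of the others. We can thus solve all the equations at once. Attach a model $S$ at each cycle, taking the models small enough to be disjoint. Call the result $X$.

*The space $X$ is Hausdorff.* Two non-separated points in ribbons would lie over a pair of partners. But $f$ vanishes at such a pair, so $|G_\sigma|\to\infty$ there, and $y_+,y_-$ cannot both converge. A point not separated from a saddle would lie over its cycle, hence in the Hausdorff chart $S$.

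*The surface $X$ is simply connected.* Let $\Gamma$ be the graph whose vertices are the distinguished geodesics and whose edges are the overlaps. Ribbons and their non-empty pairwise intersections are contractible, and there are no triple intersections. By van Kampen's theorem, $\pi_1(X)$ is the quotient of $\pi_1(\Gamma)$ by the circuits coming from cycles. A chord splits a circuit into two shorter ones. So it suffices to show that a circuit $(\gamma_i)_{i\in\mathbf Z/n}$ without chords comes from a cycle.

Choose $m_i\in\sigma_i=\gamma_i\cap\gamma_{i+1}$, and form the loop made of the segments $[m_{i-1},m_i]\subset\gamma_i$. A point $e\notin\overline B$ is at positive distance from every other point, since a path can leave a small compact interval around $e$ only through its ends. Also, $\delta=|\Delta\mathbf x|$ along each geodesic. As $\mathcal G(\mathcal E)$ is a real tree, the loop cannot pass straight through such a point $e$ without returning to it.

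Since there are no chords, the loop never returns to $m_i$, nor to a point of $\gamma_i$ between $\sigma_{i-1}$ and $\sigma_i$. Hence it turns back at every $m_i$. Moreover the gap between $\sigma_{i-1}$ and $\sigma_i$ lies in the nowhere dense set $\overline B$, so it is a single point $p_i$. The points $p_i,p_{i+1}$ lie at the same end of $\sigma_i$. They are therefore partners, and the circuit comes from a cycle.

The fields $\partial_y$ define a complete Killing field on $X$, whose ribbons are those we started with. So $X$ has the given quadruplet, and it is maximal by Lemma 2.2.

**Step 3: the quadruplet determines the surface.** Isometric surfaces clearly give equivalent quadruplets. Conversely, let $X$ and $X'$ have the same quadruplet. On corresponding ribbons, the maps $(x,y)\mapsto(x,y+t)$ are isometries preserving $K$. By (2), their germs can be continued along every path in $X\smallsetminus Z$.

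Let $z,z'$ be the saddles of a given cycle. They have the same $\lambda$, since $dF=2\lambda\,d\mathbf x$ on the separatrices. Over an adjacent overlap, the curves orthogonal to $K$ are the translates of one curve, as they solve $dy_+=-dx/f$. They are therefore the geodesics issuing from the saddle into that quadrant.

A branch $\psi$ of our isometry thus sends a geodesic from $z$ to a geodesic from $z'$. Let $A:T_zX\to T_{z'}X'$ be the linear isometry which preserves the labelled null lines and matches their initial velocities. The maps $\psi$ and $\exp_{z'}\circ A\circ\exp_z^{-1}$ agree along this geodesic and commute with the flows. So they agree on the quadrant near $z$.

When $\psi$ is continued across a separatrix, the two maps $A$ agree on a non-zero null vector, and hence are equal. Thus $\psi$ is single-valued around $z$ and extends to $z$. Since $X$ is simply connected, continuation gives a local isometry $X\to X'$. It is a translation on each ribbon and a bijection on saddles, so it is an isometry. ∎

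## 4. Completeness of surfaces with bounded curvature

In this section $X$ is any null complete Lorentzian surface, with curvature $\kappa$. No Killing field is given.

### 4.1. The ribbon along a geodesic

Let $\gamma:\,]a,b[\,\to X$ be a geodesic with $\langle\gamma',\gamma'\rangle=\epsilon=\pm1$. Choose a parallel null field $L$ along $\gamma$ with $\langle L,\gamma'\rangle=1$. By null completeness, the map
$$\Phi(x,y)=\exp_{\gamma(y)}\big(xL(y)\big)$$
is defined on all of $\mathbf R\times\,]a,b[$.

**Lemma 4.1.** *The pullback of the metric by $\Phi$ is $2\,dx\,dy+f(x,y)\,dy^2$, where*
$$f(0,y)=\epsilon,\qquad f_x(0,y)=0,\qquad f_{xx}=2\,\kappa\circ\Phi. \tag{4}$$
*The fields $\partial_x$ and $V=\partial_y-\frac f2\partial_x$ are null and satisfy*
$$\nabla\partial_x=\tfrac12f_x\,dy\otimes\partial_x,\qquad\nabla V=-\tfrac12f_x\,dy\otimes V. \tag{5}$$

*Proof.* The $x$-curves are null geodesics. Hence $\langle\Phi_x,\Phi_x\rangle=0$ and
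$$\partial_x\langle\Phi_x,\Phi_y\rangle=\langle\Phi_x,\nabla_y\Phi_x\rangle=\tfrac12\partial_y\langle\Phi_x,\Phi_x\rangle=0.$$
So $\langle\Phi_x,\Phi_y\rangle=1$ everywhere. The pullback has the stated form, and it is non-degenerate, so $\Phi$ is a local isometry.

The vector $\nabla_y\partial_x=\nabla_x\partial_y$ is orthogonal to $\partial_x$, and its product with $\partial_y$ is $f_x/2$. It therefore equals $\frac12f_x\partial_x$. With $\nabla_x\partial_x=0$, this is the first formula in (5). The second follows from $\langle V,V\rangle=0$ and $\langle V,\partial_x\rangle=1$.

Finally, $f(0,y)=\langle\gamma',\gamma'\rangle$, and $f_x(0,y)=0$ because $L$ is parallel. By (5), $R(\partial_x,\partial_y)\partial_x=\frac12f_{xx}\partial_x$, which gives the curvature. ∎

### 4.2. Proof of Theorem 1.2

A complete surface is null complete. Conversely, let $X$ be null complete with $|\kappa|\le N$, and let $\gamma$ be as above with $b<\infty$. A geodesic which has a limit at a finite end of its domain extends past that end [O, Chapter 5, Lemma 8]. So it suffices to show that $\gamma(y)$ converges as $y\to b$.

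By (4), for $|x|\le1$ we have
$$|f|\le1+N,\qquad|f_x|\le2N.$$
Choose $y_0\in\,]a,b[$ with $(1+N)(b-y_0)\le1$, and solve
$$u'(y)=-\tfrac12f(u(y),y),\qquad u(y_0)=0.$$
As long as $|u|\le1$, we have $|u'|\le(1+N)/2$, and hence $|u|\le1/2$. The solution therefore exists on $[y_0,b[$. The functions $u$ and
$$h(y)=\tfrac12\int_{y_0}^yf_x(u(s),s)\,ds$$
have bounded derivatives, so both have finite limits at $b$.

The curve $c(y)=\Phi(u(y),y)$ has velocity $\Phi_*V$. By (5), the null fields $e^hc'$ and $M=e^{-h}\Phi_x$ are parallel along it. Thus $c$ is a null geodesic with affine parameter $\int e^{-h}dy$, and this parameter has a finite limit as $y\to b$. By null completeness, $c$ extends past that value, and the parallel field $M$ extends with it. In particular $M(y)$ converges in $TX$.

Going back along the $x$-curves gives
$$\gamma(y)=\exp_{c(y)}\big(-u(y)\,e^{h(y)}M(y)\big).$$
The argument converges in $TX$ to a vector which is null or zero. By null completeness this vector lies in the open domain of $\exp$. Hence $\gamma(y)$ converges. ∎

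Corollary 1.3 follows, since the curvature of a compact surface is bounded.

**Remark 4.2.** The proof uses the curvature bound only on $\Phi([-1,1]\times[y_0,b[)$. Some bound is needed: [M1, §4.6] gives null complete surfaces which are not complete.
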